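\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\PPAD}{\ensuremath{\mathrm{PPAD}}}
\newcommand{\FIXP}{\ensuremath{\mathrm{FIXP}}}
\newcommand{\LinearFIXP}{\ensuremath{\mathrm{Linear\textrm{-}FIXP}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Simple Proof of PPAD-Membership for Stationary Nash Equilibria
in Discounted Perfect Information Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We revisit the complexity of finding an exact stationary Nash
  equilibrium of a two-player discounted stochastic game of perfect
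  information. Hansen and Nie placed this problem in \PPAD\ by
  simulating a set-valued map with chains of conditional feasibility
  programs, each solved by a pseudo-circuit. We give a simpler proof.
  We write down a piecewise linear self-map of the unit cube, in closed
  form and without auxiliary variables, whose fixed points are the
  equilibrium payoff vectors. The one new ingredient is the average of a
  max-min and a min-max. The only result used without proof is the
  theorem of Etessami and Yannakakis that fixed points of piecewise
  linear circuits can be computed in \PPAD.
\end{abstract}

\section{Introduction}

Stochastic games go back to Shapley~\cite{Shapley}. In such a game, the
actions taken in each round determine both the players' rewards and the
distribution of the next state, and later rewards are discounted.
Shapley treated two players with opposite interests and showed that they
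can play optimally using \emph{stationary} strategies, which depend on
the current state alone. Stationary Nash equilibria exist for any number
of players and arbitrary rewards, by theorems of Fink~\cite{Fink} and
Takahashi~\cite{Takahashi}. We consider games of \emph{perfect
information}, in which a single player moves in each state. Even here,
and with two players, a stationary equilibrium may have to randomize, as
an example of Zinkevich, Greenwald, and Littman~\cite{ZGL} shows.

For general discounted games, finding an approximate stationary
equilibrium lies in Papadimitriou's class \PPAD~\cite{Papadimitriou}, by
work of Deng et~al.~\cite{Deng} and of Jin, Muthukumar, and
Sidford~\cite{JMS}. Filos-Ratsikas et~al.~\cite{FHHH-FIXP} placed the
exact problem in \FIXP. Approximation remains \PPAD-hard under perfect
information~\cite{JMS,DGZ}, and Daskalakis, Golowich, and
Zhang~\cite{DGZ} showed that two players suffice for this. Hansen and
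Nie~\cite{HN} completed the picture for two players by proving that
finding an \emph{exact} stationary equilibrium is in \PPAD.

Their proof, the only earlier one known to us, searches for the
equilibrium payoffs instead of the strategies. It rests on the following
observation. In each state, the player who moves may mix her best
actions in any way she likes. The payoff of her opponent can therefore
be any point of the \emph{interval} spanned by his payoffs for those
actions. This defines a set-valued map on payoff vectors, and the
difficulty is that the interval jumps whenever a tie between actions is
broken. Hansen and Nie handle this with \emph{pseudo-circuits}, which are
piecewise linear circuits that carry extra fixed point variables. They
process the actions of a state one at a time, set up a feasibility
program with conditional constraints at each step, and prove by induction
that the resulting chain selects a point of the
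interval~\cite[Proposition~1]{HN}. Each program is solved either by the
linear-OPT-gate of Filos-Ratsikas et~al.~\cite{FHHH-PPAD} or by a
dedicated pseudo-circuit~\cite[Appendix~A]{HN}. Membership then follows
from the equality $\LinearFIXP=\PPAD$ of Etessami and
Yannakakis~\cite{EY}, with the strategies recovered by linear programming.

\subsection{Our Results}

We give a simpler proof of the membership theorem of Hansen and Nie, in
its full generality. It has two steps.
\begin{enumerate}
\item We give one piecewise linear formula
  (Proposition~\ref{prop:formula}) that leaves a proposed payoff of the
  opponent unchanged exactly when it lies in the interval above. The
  formula treats all actions at once, and its analysis is a single chain
  of inequalities.
\item Inserting this formula into the Bellman equations gives an ordinary
  piecewise linear map, with one coordinate for each player and state.
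  An equilibrium is read off from any fixed point by mixing two actions
  in each state (Theorem~\ref{thm:main}).
\end{enumerate}
Thus the proof needs no set-valued maps, pseudo-circuits, feasibility
programs, optimization gates, induction over actions, or linear
programming.

From~\cite{HN} we keep the use of payoffs as variables, the interval
observation, and the appeal to~\cite{EY}. Enforcing a condition by
correction terms that vanish at a solution is an idea as old as Nash's
map~\cite{Nash}. The closest precedent for our formula is the
pseudo-circuit of~\cite[Appendix~A]{HN}, which applies such corrections to
an auxiliary variable in order to choose between two actions. That two
actions per state are enough for an equilibrium was shown by Raghavan,
Tijs, and Vrieze~\cite{RTV}, for a larger class of two-player games.

\section{Preliminaries}

\subsection{Stochastic Games}

A two-player perfect information stochastic game has a finite set of
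states $S$, partitioned into $S_1$ and $S_2$. In a state $k\in S_i$,
player~$i$ picks an action $a$ from a finite nonempty set $A(k)$. Each
player $j\in\{1,2\}$ then collects a reward $r^j_{ka}$, and the next state
is $l$ with probability $p^{kl}_a$. The rewards, the transition
probabilities, and a discount factor $\gamma\in[0,1)$ are rational numbers,
given in binary as part of the input.

A \emph{behavioral strategy} of player~$i$ assigns a distribution on $A(k)$
to every history that ends in a state $k\in S_i$. It is \emph{stationary}
if this distribution depends only on $k$. We write a stationary profile as
$x=(x_{ka})$, where $x_{ka}$ is the probability of action $a$ in state~$k$.
A profile $\sigma$ of behavioral strategies and an initial state $s^1$
generate a random play $(s^1,a^1,s^2,a^2,\dots)$, and the payoff of
player~$i$ is
\[
  V_i(s^1,\sigma)
  =\Exp\Bigl[(1-\gamma)\sum_{t=1}^\infty\gamma^{t-1}r^i_{s^ta^t}\Bigr]
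  \enspace.
\]
A stationary profile is a \emph{Nash equilibrium} if, from every initial
state, neither player can obtain a higher payoff by unilaterally switching
to any behavioral strategy. An increasing affine transformation of the
rewards does not affect the equilibria, so we take all rewards to lie
in~$[0,1]$.

\section{Nash equilibrium in 2-player games}

Our goal is the following theorem.

\begin{theorem}[Hansen and Nie~\cite{HN}]
  \label{thm:main}
  The problem of finding an exact stationary Nash equilibrium of a given
  two-player discounted perfect information stochastic game belongs to
  \PPAD.
\end{theorem}

In view of the hardness result of~\cite{DGZ}, the problem is then
\PPAD-complete.

A \emph{piecewise linear (PL) circuit} is an arithmetic circuit built from
input variables and rational constants using the operations $+$, $-$,
$\max$, $\min$, and multiplication by rational constants. We use the
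inclusion $\LinearFIXP\subseteq\PPAD$ in the following form.

\begin{theorem}[Etessami and Yannakakis~\cite{EY}]
  \label{thm:EY}
  Suppose that a polynomial time algorithm constructs, from each
  instance~$I$, a PL circuit computing a map $F_I$ from a cube
  $[0,1]^{N_I}$ to itself. Then $F_I$ has a rational fixed point of bit
  length polynomial in the size of $I$, and the problem of finding such a
  fixed point, given $I$, is in \PPAD.
\end{theorem}

The next proposition is the heart of the proof. Think of $A$ as the
actions of one state. The numbers $y_a$ and $z_a$ are the worth of action
$a$ to the player who moves and to her opponent, respectively, and $w$ is
a proposed payoff for the opponent.

\begin{proposition}
  \label{prop:formula}
  Let $A$ be a finite nonempty set, $y,z\in[0,1]^A$, and $w\in[0,1]$.
  Put $d_a=\max_{b\in A}y_b-y_a$ and define
  \[
    \varphi(y,z,w)=\frac{L+U}{2}\enspace,\quad\text{where}\quad
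    L=\max_{a\in A}\,\min(z_a,\,w-d_a)\enspace,\quad
    U=\min_{a\in A}\,\max(z_a,\,w+d_a)\enspace.
  \]
  Then $\varphi(y,z,w)\in[0,1]$. Moreover, $\varphi(y,z,w)=w$ if and only
  if there are $a,b\in\argmax_{c\in A}y_c$ with $z_a\le w\le z_b$.
\end{proposition}

\begin{proof}
  We have $d_a\ge0$ for all $a$, with equality precisely when $a$
  maximizes $y$. Fixing any $c$ with $d_c=0$, we therefore get
  \[
    \min(z_c,w)\;\le\;L\;\le\;w\;\le\;U\;\le\;\max(z_c,w)\enspace.
  \]
  In particular $L$, $U$, and their average lie in $[0,1]$. One of the two
  ends of this chain is $w$, so at least one of $L$ and $U$ equals $w$.
  Hence their average is $w$ if and only if both equal $w$. Finally, $U=w$
  says that some $a$ has $d_a=0$ and $z_a\le w$, while $L=w$ says that
  some $b$ has $d_b=0$ and $z_b\ge w$.
\end{proof}

\subsection{Proof of \texorpdfstring{\PPAD}{PPAD}-membership}

A \emph{valuation} is a point $v=(v^i_k)$ of the cube
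$D=[0,1]^{\{1,2\}\times S}$. It assigns to action $a\in A(k)$ the worth
\[
  q^i_{ka}=(1-\gamma)\,r^i_{ka}+\gamma\sum_{l\in S}p^{kl}_a\,v^i_l
\]
for player~$i$. This is an affine function of $v$ with values in $[0,1]$.
We write $q^i_k$ for the vector $(q^i_{ka})_{a\in A(k)}$. We shall
recognize equilibria by the standard dynamic programming criterion
(cf.~\cite{Fink,Takahashi}), whose proof we include for completeness.

\begin{lemma}
  \label{lem:criterion}
  Suppose that a valuation $v$ and a stationary profile $x$ satisfy, for
  $i\in\{1,2\}$,
  \begin{align}
    v^i_k&=\sum_{a\in A(k)}x_{ka}\,q^i_{ka}
      &&\text{for all }k\in S\enspace,\label{eq:average}\\
    v^i_k&=\max_{a\in A(k)}q^i_{ka}
      &&\text{for all }k\in S_i\enspace.\label{eq:best}
  \end{align}
  Then $x$ is a Nash equilibrium, and $V_i(k,x)=v^i_k$ for all $i$ and $k$.
\end{lemma}

\begin{proof}
  Fix a player $i$, an initial state $s^1$, and a behavioral profile
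  $\sigma$ in which the other player follows $x$. Given any history ending
  in $s^t=k$, the conditional expectation of
  $(1-\gamma)r^i_{s^ta^t}+\gamma v^i_{s^{t+1}}$ is the average of the
  numbers $q^i_{ka}$ under the distribution of $a^t$. This average is at
  most $v^i_k$, by~\eqref{eq:best} if $k\in S_i$ and by~\eqref{eq:average}
  otherwise. Thus
  \[
    (1-\gamma)\Exp\bigl[r^i_{s^ta^t}\bigr]
    \le\Exp\bigl[v^i_{s^t}\bigr]-\gamma\Exp\bigl[v^i_{s^{t+1}}\bigr]
    \enspace.
  \]
  Multiply by $\gamma^{t-1}$ and sum over $t\ge1$. As $v$ is bounded, the
  right side telescopes, giving $V_i(s^1,\sigma)\le v^i_{s^1}$. For
  $\sigma=x$, every step is an equality by~\eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Define a map $F$ on $D$ as follows. For a state $k\in S_i$, with $j$
  denoting the other player, let
  \[
    F^i_k(v)=\max_{a\in A(k)}q^i_{ka}
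    \qquad\text{and}\qquad
    F^j_k(v)=\varphi\bigl(q^i_k,\,q^j_k,\,v^j_k\bigr)\enspace.
  \]
  These formulas form a PL circuit that can be written down in polynomial
  time, and $F(D)\subseteq D$ by Proposition~\ref{prop:formula}. By
  Theorem~\ref{thm:EY}, it suffices to turn any rational fixed point $v$
  of $F$ into an equilibrium in polynomial time.

  Consider a state $k\in S_i$, and again let $j$ be the other player. The
  equation $F^i_k(v)=v^i_k$ is~\eqref{eq:best}. By
  Proposition~\ref{prop:formula}, the equation $F^j_k(v)=v^j_k$ then
  provides actions $a,b\in A(k)$ with
  \[
    q^i_{ka}=q^i_{kb}=v^i_k
    \qquad\text{and}\qquad
    q^j_{ka}\le v^j_k\le q^j_{kb}\enspace,
  \]
  and we find such actions by scanning $A(k)$. In state $k$, let $x$ play
  $b$ with probability $\lambda$ and $a$ with probability $1-\lambda$,
  where $\lambda=(v^j_k-q^j_{ka})/(q^j_{kb}-q^j_{ka})$, or $\lambda=0$ if
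  the denominator vanishes. Then~\eqref{eq:average} holds at $k$ for
  player~$j$ by the choice of $\lambda$, and for player~$i$ because both
  actions are worth $v^i_k$ to her. Doing this in every state takes
  polynomial time and yields a rational stationary profile $x$, which is a
  Nash equilibrium by Lemma~\ref{lem:criterion}.
\end{proof}

Although the reduction does not need it, $F$ captures every stationary
equilibrium $x$. Indeed, let $v^i_k=V_i(k,x)$. Conditioning on the first
round gives~\eqref{eq:average}. Since no deviation in the first round alone
is profitable, \eqref{eq:best} holds as well, and in a state $k\in S_i$ the
profile $x$ uses only actions that maximize $q^i_k$. So $v^j_k$ is an
average of the numbers $q^j_{ka}$ over such actions, and
Proposition~\ref{prop:formula} gives $F(v)=v$. The fixed points of $F$ are
therefore exactly the payoff vectors of stationary equilibria.

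\section{Conclusion}

We have shown that the stationary equilibrium payoffs of a two-player
discounted perfect information game are the fixed points of an explicit
piecewise linear map, and derived \PPAD-membership from this. The number of
players matters only in the choice of $\lambda$. With three players, one
can still apply $\varphi$ to each of the two players who do not move, but
they may then call for different mixtures of the best actions. This
obstacle is genuine, since Hansen and Nie~\cite{HN} construct three-player
games whose only stationary equilibrium is irrational. They also ask for a
practical algorithm for two players, perhaps based on Lemke's method. The
map $F$, which has just $2|S|$ coordinates, may be a convenient starting
point for that question.

\end{document}
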